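\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=4pt,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SQS}{\operatorname{SQS}}
\newcommand{\STS}{\operatorname{STS}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The existence of rotational and $R$-cyclic Steiner quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner quadruple system of order $v$ is rotational if it has an automorphism consisting of a fixed point and a cycle of length $v-1$. It is $R$-cyclic if it is invariant under the dihedral group of the regular $v$-gon. The existence problem for rotational systems goes back to Phelps in 1977. This paper proves that they exist for all sufficiently large $v\equiv2,4\pmod6$. More precisely, a cyclic Steiner triple system of large order extends to a rotational quadruple system unless a single obstruction modulo $3$ is present. For $R$-cyclic systems the problem is solved for every order: they exist if and only if $v\equiv2,4,10,20\pmod{24}$. This answers a question of Liu and Feng. We also determine the maximum size of an $(n,4,1,2)$ optical orthogonal code for all large odd $n$.
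\end{abstract}

\section{Introduction}

A \emph{Steiner quadruple system} $\SQS(v)$ consists of $v$ points and a family of $4$-sets of points, called blocks, that covers each triple of points exactly once. Hanani~\cite{Hanani} showed that the possible orders are the integers $v\equiv2,4\pmod6$. Deleting a point from all blocks through it leaves a Steiner triple system $\STS(v-1)$, the \emph{derived system} at that point.

A design on $\Z_v$ is \emph{cyclic} if it is invariant under translations. Representatives of its block orbits are \emph{base blocks}, and an orbit of length $v$ is \emph{full}. The design is \emph{strictly cyclic} if all block orbits are full. A cyclic $\SQS(v)$ is \emph{$R$-cyclic} if it is also invariant under $x\mapsto-x$, and \emph{$S$-cyclic} if this map fixes every block orbit. An $\SQS(n+1)$ on $\Z_n\cup\{\infty\}$ is \emph{rotational} if it is invariant under the translations of $\Z_n$, which fix $\infty$. Its derived system at $\infty$ is then cyclic, and the orders of cyclic triple systems have long been known.

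\begin{lemma}[Peltesohn~\cite{Peltesohn}]\label{lem:peltesohn}
A cyclic $\STS(n)$ exists if and only if $n\equiv1,3\pmod6$ and $n\ne9$.
\end{lemma}

The study of rotational quadruple systems goes back to Phelps~\cite{Phelps}; see also the survey~\cite{HP}. The classical examples have order $2^k$, or order $p+1$ for a prime $p\equiv7\pmod{12}$. Ji and Zhu~\cite{JZ} and Feng, Chang and Ji~\cite{FCJ09} developed product constructions, and the latter paper also gives a direct method for some prime values of $v-1$. These results depend on the factorization of $v-1$. Kiermaier, Kr\v{c}adinac and Wassermann~\cite{KKW} recently settled the orders $46$ and $92$ by computer. Keevash's existence theorem for designs~\cite{Keevash} does not prescribe automorphisms. Chee~\cite{Chee} constructed group-invariant packings that cover all but a vanishing proportion of the triples.

For $S$-cyclic systems, K\"ohler~\cite{Kohler} reduced the construction to a matching problem, which was studied further by Siemon~\cite{Siemon}. Piotrowski~\cite{Piotrowski} showed that it suffices to treat the orders $2p$ with $p$ prime. Liu and Feng have now completed this programme, proving a conjecture of Grannell and Griggs.

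\begin{theorem}[Liu--Feng~\cite{LF}]\label{thm:LF}
The orders of $S$-cyclic Steiner quadruple systems are the integers $v\equiv2,4,10,20\pmod{24}$ that have no prime divisor congruent to $3$ modulo $4$.
\end{theorem}

These orders form a set of density zero. For $R$-cyclic systems only the congruence modulo $24$ is known to be necessary~\cite{Chang}. Liu and Feng~\cite[Section~7]{LF} asked for all orders of $R$-cyclic systems, and singled out the orders $4p$ with $p\equiv3\pmod4$.

We solve the rotational problem for all large orders and the $R$-cyclic problem for all orders.

\begin{theorem}\label{thm:rot}
There is an integer $v_0$ such that, for $v\ge v_0$, a rotational $\SQS(v)$ exists if and only if $v\equiv2,4\pmod6$.
\end{theorem}

In fact the derived system can be prescribed, subject to one condition.

\begin{theorem}\label{thm:ext}
Let $n$ be sufficiently large. A cyclic $\STS(n)$ is the derived system at $\infty$ of a rotational $\SQS(n+1)$ on $\Z_n\cup\{\infty\}$ if and only if either $3\nmid n$, or $3\mid n$ and the sum of all entries of its base blocks is divisible by $3$.
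\end{theorem}

\begin{theorem}\label{thm:R}
An $R$-cyclic $\SQS(v)$ exists if and only if $v\equiv2,4,10,20\pmod{24}$.
\end{theorem}

\begin{corollary}\label{cor:strict}
A strictly cyclic $\SQS(v)$ exists if and only if $v\equiv2,10\pmod{24}$, and it can always be chosen $R$-cyclic.
\end{corollary}

An $(n,4,1,2)$ \emph{optical orthogonal code} is a family of $4$-subsets of $\Z_n$ such that $|B\cap(B+t)|\le1$ for every member $B$ and all $t\ne0$, and $|B\cap(B'+t)|\le2$ for distinct members $B,B'$ and all $t$. Liu and Feng also asked whether such a code with $(p-1)(p-5)/24$ members exists for every large prime length $p\equiv1\pmod4$. The next theorem shows that it does.

\begin{theorem}\label{thm:ooc}
For all sufficiently large odd $n$, the maximum size of an $(n,4,1,2)$ optical orthogonal code is $\lfloor(n-3)^2/24\rfloor$.
\end{theorem}

Section~\ref{sec:tiles} restates the $R$-cyclic problem as a partition problem and gives a product construction. Section~\ref{sec:kohler} finds the matchings we need in K\"ohler graphs. Sections~\ref{sec:two} and~\ref{sec:four} treat the cases $v\equiv2,10$ and $v\equiv4,20\pmod{24}$. These sections use neither Theorem~\ref{thm:LF} nor computer calculations. Section~\ref{sec:odd}, which can be read independently, proves a decomposition theorem for cyclic groups of odd order. The main theorems are deduced in Section~\ref{sec:existence}, and Section~\ref{sec:end} lists open problems.

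\section{Kites, tiles and a product construction}\label{sec:tiles}

Let $3\nmid v$, and let $D$ be the group of maps $x\mapsto\pm x+c$ on $\Z_v$. We use the customary geometric terms. A triple $\{x-d,x,x+d\}$ is \emph{isosceles}; its \emph{apex} $x$ is unique because $3\nmid v$. For even $v$, a triple containing a pair $\{x,x+v/2\}$ is \emph{right-angled}. All other triples are \emph{irregular}, and they have trivial stabilizer in $D$. A \emph{trapezoid} is a $4$-set $\{x,y,z,w\}$ with $x+y=z+w$, and a \emph{kite} is a $4$-set $\{x,x+v/2,x+a,x-a\}$.

\begin{definition}
The $D$-orbit of an irregular triple $\{x,y,z\}$ is a \emph{class}, written $[x,y,z]$. Let $B$ be a $4$-set whose triples are irregular. Their classes form a \emph{tile} if there are four distinct classes, or if $B$ is a trapezoid and there are two.
\end{definition}

In both cases the $D$-orbit of $B$ covers each triple in these classes exactly once.

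\begin{lemma}\label{lem:tiles}
Let $v\equiv2,4\pmod6$. An $R$-cyclic $\SQS(v)$ exists if and only if the classes of $\Z_v$ can be partitioned into tiles. This requires $v\equiv2,4,10,20\pmod{24}$.
\end{lemma}

\begin{proof}
A kite contains no irregular triple, and every isosceles or right-angled triple lies in exactly one kite. (For a triple of both kinds, this kite is a coset of the subgroup of order $4$.) Hence a partition into tiles, together with the kites, gives a system.

Conversely, in an $R$-cyclic system the reflection about $x$ fixes the block through $\{x-a,x,x+a\}$, so every kite is a block. Any other block $B$ has only irregular triples. It is therefore not fixed by the translation $v/2$, and hence not by any nonzero translation. So the stabilizer of $B$ is trivial, or it has order $2$ and $B$ is a trapezoid. Two triples of $B$ in the same class are related by an element of this stabilizer. Thus $B$ gives a tile.

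There are $v(v-2)/2$ isosceles and $v(v-2)/2$ right-angled triples, with $v$ in common if $4\mid v$ and none otherwise. The number of classes is accordingly $(v-4)(v-5)/12$ or $(v-2)(v-7)/12$. It must be even, so $v\equiv2,4\pmod8$.
\end{proof}

The following inflation is of the kind used in~\cite{Piotrowski,FCJ08}.

\begin{lemma}\label{lem:product}
Let $g\in\{2,4\}$, and let $k,l$ be coprime to $6$. If there are $R$-cyclic systems of orders $gk$ and $gl$, then there is one of order $gkl$.
\end{lemma}

\begin{proof}
Put $v=gkl$ and $u=gl$. Let $\pi:\Z_v\to\Z_u$ be the reduction map, and let $J\le\Z_u$ have order $g$. The group generated by negation and addition of $u/2$ acts freely on $\Z_u\setminus J$. So there is a set $A=-A$ such that $A$ and $A+u/2$ partition $\Z_u\setminus J$. Take the kites of $\Z_v$ and the following $D$-invariant families.
\begin{enumerate}[label=\Roman*.]
\item The non-kite blocks of an $R$-cyclic system on $\pi^{-1}(J)\cong\Z_{gk}$, and their translates.
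\item For each dihedral orbit of non-kite blocks of the system on $\Z_u$, fix an ordered representative $(b_1,b_2,b_3,b_4)$ and an element $c$ with $\pi(c)=b_1+b_2-b_3-b_4$. For a trapezoid, choose these so that $c=0$. Take all sets $\{x_1,x_2,x_3,x_4\}$ with $\pi(x_i)=b_i$ and $x_1+x_2-x_3-x_4=c$, and their images under $D$.
\item The trapezoids $\{x,y,z,x+y-z\}$ with $x\ne y$, $\pi(x)=\pi(y)$ and $\pi(z-x)\notin J$.
\item The trapezoids $\{x,y,x+a,y+a\}$ with $\pi(y-x)=u/2$, $y-x\ne v/2$ and $\pi(a)\in A$.
\end{enumerate}
These blocks contain only irregular triples. Let $T$ be an irregular triple. Type~I covers $T$ exactly when $\pi(T)$ lies in a coset of $J$. Otherwise exactly one of the following holds, and only the stated type can cover $T$.

If $\pi(T)$ is an irregular triple, then $T$ lies in one block of Type~II. Indeed, any three of the $x_i$ determine the fourth, and the defining equation is preserved by all elements of $D$ that preserve the chosen representative. If $\pi(T)$ is a pair or an isosceles triple, then $T$ lies in one block of Type~III. In the isosceles case $x$ is the point over the apex, and $y\ne x$ because $T$ is not isosceles. Finally, if $\pi(T)$ is right-angled, write $T=\{x,y,z\}$ with $\pi(y-x)=u/2$. Exactly one of $\pi(z-x)$ and $\pi(z-y)$ belongs to $A$, so $T$ lies in one block of Type~IV.
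\end{proof}

\section{Matchings in K\"ohler graphs}\label{sec:kohler}

Throughout this section, either $m=p\ge7$ is prime, or $m=pq$ for primes $p,q\ge7$ with $p\equiv q\equiv3\pmod4$, possibly equal. Put $M=\Z_m^\times/\{\pm1\}$ and $N=|M|$.

The vertices of the \emph{K\"ohler graph} $K_m$ are the classes of $\Z_m$ whose differences generate $\Z_m$. A vertex has three distinct differences up to sign and is determined by them. At least one of them is a unit. Each pair $\{\pm a,\pm b\}$ of nonzero elements that generate $\Z_m$, with $a\ne\pm b$, is an edge joining $[0,a,b]$ and $[0,a,-b]$. Its ends form the tile of the trapezoid $\{0,a,b,a+b\}$. The exceptions are the $N$ pairs $\{\pm a,\pm2a\}$, for which one of the two triples is isosceles. We keep these as \emph{half-edges}, which have only one end and cannot be used in a matching. Every vertex then has degree $3$, and $M$ acts on $K_m$ by multiplication.

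\subsection{Tracks and cuts}

The \emph{track} of $d\ne0$ consists of the vertices, edges and half-edges involving $\pm d$. Each edge or half-edge lies on two tracks. Note that $[0,d,x]=[0,d,d-x]$, and that $\{\pm d,\pm x\}$ joins $[0,d,x]$ to $[0,d,x+d]$. Hence the track of a unit $d$ is the path
$$
[0,d,jd],\qquad 3\le j\le (m-1)/2,
$$
with a half-edge at each end. Intervals of this path also play a central role in~\cite{Siemon,LF}. The track of a nonunit $d$ is a disjoint union of cycles $\{[0,d,x+jd]:j\in\Z\}$.

For a vertex set $L$, let $b(L)$ count the edges and half-edges having exactly one end in $L$.

\begin{lemma}\label{lem:cuts}
Let $L$ be a nonempty set of vertices of $K_m$.
\begin{enumerate}[label=(\roman*)]
\item We have $b(L)\equiv|L|\pmod2$. Also $b(L)=3$ if $|L|=1$, and $b(L)\ge4$ otherwise.
\item If $L$ is $M$-invariant, then $b(L)\ge N$. If equality holds, then the track of each unit meets $L$ in exactly one interval.
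\end{enumerate}
\end{lemma}

\begin{proof}
The congruence follows by summing degrees. Consider the path or cycle components of tracks that meet $L$, other than cycles contained in $L$. Each maximal interval of $L$ on such a component is bounded by two of the edges or half-edges counted by $b(L)$, and each of these lies on two tracks. So $b(L)$ is at least the number of these intervals. An invariant set meets all $N$ tracks of units, which gives~(ii).

If $L$ contains a cycle $\{[0,d,x+jd]:j\in\Z\}$, then it meets the tracks of at least six units $x+jd$, so $b(L)\ge6$. Otherwise $b(L)$ is at least the number of differences occurring in $L$, up to sign. This is at least $4$ when $|L|>1$.
\end{proof}

\subsection{Maximum matchings}

We use the Gallai--Edmonds theorem~\cite[Theorem~3.2.1]{LP} in the following form. In a finite graph $G$, let $X$ be the set of vertices missed by some maximum matching, and let $U$ be the set of neighbours of $X$ outside $X$. Then $X$ is the union of the odd components of $G-U$, and there are $|U|+\delta$ such components, where $\delta$ is the number of vertices missed by a maximum matching. The point for us is that $U$ is invariant under every automorphism.

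\begin{proposition}\label{prop:matching}
If $m=p\equiv1\pmod4$, or $m=pq$ with $p\ne q$, then $K_m$ has a perfect matching. If $m=p\equiv3\pmod4$, then for each $d\ne0$ some matching misses only $[0,d,3d]$. If $m=p^2$, then for each vertex with a nonunit difference some matching misses only that vertex.
\end{proposition}

The case $m=p\equiv1\pmod4$ is the main step of~\cite{LF}, where it rests on a spectral bound and a computer calculation. It needs no separate treatment here.

\begin{proof}
Let $U$ and $\delta$ be as above. Since $b(V(K_m))=N$, we have $\delta\equiv N\pmod2$. The number $N$ is even precisely in the two cases of the first assertion. We may assume $\delta\ge1$. Let $e(U)$ count the edges and half-edges with all their ends in $U$. Summing over the components $L$ of $K_m-U$ gives $\sum b(L)=3|U|+N-2e(U)$, and therefore
\begin{equation}\label{eq:count}
\sum_{|L|\text{ odd}}\bigl(b(L)-3\bigr)+\sum_{|L|\text{ even}}b(L)+2e(U)=N-3\delta<N.
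\end{equation}
All terms on the left are nonnegative.

A multiplier $\mu$ fixing $\{\pm a,\pm b\}$ satisfies $\mu^2=\pm1$, and $M$ has at most one involution. So every orbit of edges or half-edges has size at least $N/2$, and~\eqref{eq:count} forces $e(U)=0$. By Lemma~\ref{lem:cuts}(ii), there are no even components. In particular, every vertex outside $U$ is missed by some maximum matching.

Call a component $L$ \emph{large} if $|L|>1$. Let $H\le M$ be its stabilizer, and put $h=|H|$. Applying Lemma~\ref{lem:cuts} and~\eqref{eq:count} to the $N/h$ components in its orbit, we obtain
\begin{equation}\label{eq:large}
b(L)\text{ is odd},\qquad b(L)\ge5,\qquad h\le b(L)<h+3.
\end{equation}

Suppose that $N$ is even. The involution of $M$ interchanges the ends of the edge $\{\pm1,\pm\sqrt{-1}\}$ if $m=p$, and of the edge $\{\pm p,\pm q\}$ if $m=pq$. As $U$ is invariant and $e(U)=0$, this edge lies in a large component $L$ with $h$ even. The boundary of $L$ splits into $H$-orbits of size $h$ or $h/2$. Since $b(L)$ is odd and at least $h$, it follows that $h/2$ is odd and $b(L)\ge3h/2$. This contradicts~\eqref{eq:large}, both for $h=2$ and for $h\ge6$. The first assertion follows.

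Now let $N$ be odd. Then $M$ acts freely on edges and half-edges, so $h\mid b(L)$, and~\eqref{eq:large} gives $b(L)=h$ for every large component. By Lemma~\ref{lem:cuts}(ii), each orbit of large components meets the track of each unit in exactly one interval. If $L$ is the member that meets the track of $1$, then a unit occurs as a difference in $L$ if and only if it lies in $H$. The orbit of $L$ contributes $N(1-3/h)$ to~\eqref{eq:count}. Hence $\delta=1$ as soon as one large component has $H=M$.

Let $m=p^2$. Each cycle in the track of a nonunit is an orbit of the subgroup $1+p\Z_m$. As $e(U)=0$, these cycles avoid $U$. Thus $[0,1,p]$ and $[0,1,2p]$ lie in large components whose stabilizers contain $1+p\Z_m$. The orbit of either component contributes at least $4N/7$ to~\eqref{eq:count}, so the two components coincide. This component contains $[0,1,j]$ for $p\le j\le2p$. Hence $H$ also contains $p+1,\ldots,2p-1$, and $H=M$.

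Finally, let $m=p\equiv3\pmod4$. The vertices $[0,d,3d]$ carry half-edges, so they avoid $U$. It remains to prove $\delta=1$. Since $K_7$ has one vertex, assume $p\ge11$. A large component meets each of its $h$ tracks in $3|L|/h$ vertices, which is an odd number. Thus the track of $1$, starting from $j=3$, consists of odd intervals in components, separated by single vertices of $U$. It follows that $j$ is even if $[0,1,j]\in U$, and odd if $[0,1,j]$ is a component by itself. Put
$$
(a,a')=\Bigl(3,\frac{p+1}3\Bigr),\qquad\Bigl(4,\frac{p+1}4\Bigr),\qquad\Bigl(12,\frac{5p+1}{12}\Bigr)
$$
for $p\equiv11\pmod{12}$, $p\equiv19\pmod{24}$ and $p\equiv7\pmod{24}$, respectively. Then $3\le a<a'\le(p-1)/2$, the numbers $a,a'$ have opposite parity, and $aa'\equiv1\pmod p$. The vertices $[0,1,a]$ and $[0,1,a']$ are in the same $M$-orbit, so both must lie in large components, and hence in the same one. Its stabilizer contains $1$ and $a-1,\ldots,a'$. For $p\ne31$ this gives $h\ge a'-a+3>N/3$, so $H=M$ because $N$ is odd. For $p=31$, the element $12$ generates $M$.
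\end{proof}

\section{The case \texorpdfstring{$v\equiv2,10\pmod{24}$}{v = 2, 10 (mod 24)}}\label{sec:two}

Let $m$ be coprime to $6$, and identify $\Z_{2m}$ with $\Z_2\times\Z_m$. A class is \emph{pure} if its points have the same first coordinate. We identify pure classes with the classes of $\Z_m$. The remaining classes are
$$
\cl{r,s}:=[(1,0),(0,r),(0,s)],\qquad r,s\ne0,\quad r\ne\pm s,
$$
with the identifications $\cl{r,s}=\cl{s,r}=\cl{-r,-s}$ only. The following sets are tiles whenever the listed classes are defined and distinct:
\begin{align}
&\{\cl{r,s},\cl{r,-s}\},\label{t:cell}\\
&\{\cl{r,-s},\cl{r,s+2r}\},\label{t:link}\\
&\{\cl{x,y},\cl{y,z},\cl{z,w},\cl{w,x}\},\qquad\text{where }x+z=y+w,\label{t:quad}\\
&\{[x,y,z],\cl{x,y},\cl{x,z},\cl{y,z}\}.\label{t:tri}
\end{align}
The tile~\eqref{t:quad} comes from the block $\{(1,0),(1,x-w),(0,x),(0,y)\}$. For $(x,y,w)=(r,s,-s)$ and $(r,-s,s+2r)$ this block is a trapezoid, giving~\eqref{t:cell} and~\eqref{t:link}. The tile~\eqref{t:tri} comes from $\{(1,0),(0,x),(0,y),(0,z)\}$.

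We call~\eqref{t:cell} the \emph{cell} $(r\mid s)$. It depends only on $\{\pm r,\pm s\}$, and the cells partition the classes that are not pure. Since $\Z_5$ has no irregular triple, Proposition~\ref{prop:matching} and Lemma~\ref{lem:tiles} recover the following result of~\cite{LF}.

\begin{lemma}\label{lem:2p}
An $R$-cyclic $\SQS(2p)$ exists for every prime $p\equiv1\pmod4$.
\end{lemma}

When $m$ is a product of two primes congruent to $3$ modulo $4$, the matchings leave two pure classes uncovered. We shall cover them by rearranging some cells.

\subsection{Chains}

Let $s'=s+2ir$ with $i\ge0$. If the cells $(r\mid s+2jr)$, $0\le j\le i$, are defined and distinct, we call them a \emph{chain} with \emph{axis} $r$ from $s$ to $s'$. Tiles of the form~\eqref{t:link} cover all classes of a chain except its \emph{first end} $\cl{r,s}$ and its \emph{last end} $\cl{r,-s'}$. Chains with axes $r$ and $r'\ne\pm r$ can share only the cell $(r\mid r')$.

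\begin{lemma}\label{lem:short}
Let $\{x,y,z\}$ be irregular with $2x+y+z=0$, and suppose that $(x\mid y)$, $(x\mid z)$, $(y\mid z)$ are distinct cells. Then the first two cells, together with $[x,y,z]$ and $\cl{y,z}$, can be partitioned into tiles.
\end{lemma}

\begin{proof}
Use~\eqref{t:tri} and the chain with axis $x$ from $y$ to $y+2x=-z$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $m=pq$ with $p,q\ge7$ prime, and let $P\le\Z_m$ have order $p$. Let $a,b\in P$ be distinct and nonzero, and let $R\notin P$ satisfy $2qR=-(a+b)$. Then the cells $(R\mid a+jR)$, $j=1,3,\ldots,2q-1$, form a chain with ends $\cl{R,R+a}$ and $\cl{R,R+b}$.
\end{lemma}

\begin{proof}
The element $R$ has order $q$ modulo $P$. So $a+jR$ can equal $R$, $0$ or $-R$ only for $j=1$, $q$ or $2q-1$, respectively. Its actual values there are $R+a$, $(a-b)/2$ and $-R-b$, so all the cells are defined. If the cells for $j\ne j'$ coincide, then $j+j'=2q$ and $0=2a+2qR=a-b$, a contradiction.
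\end{proof}

\subsection{Products of two primes}

\begin{proposition}\label{prop:2pp}
An $R$-cyclic $\SQS(2p^2)$ exists for every prime $p\ge7$ with $p\equiv3\pmod4$.
\end{proposition}

\begin{proof}
Put $R_i=ip-2\in\Z_{p^2}$. The elements $R_0,R_1,R_3,R_6,R_9$ are distinct up to sign. Apply Lemma~\ref{lem:long} with $(R,a,b)=(R_0,3p,p)$ and with $(R_3,-2p,6p)$. The two chains have ends $\cl{R_0,R_3},\cl{R_0,R_1}$ and $\cl{R_3,R_1},\cl{R_3,R_9}$. The tile~\eqref{t:tri} on $R_0,R_1,R_3$ covers the first three ends and $[0,p,3p]$. Lemma~\ref{lem:short}, with $(x,y,z)=(-R_6,R_3,R_9)$, covers the fourth end, the cells $(R_6\mid R_3)$ and $(R_6\mid R_9)$, and a vertex of $K_{p^2}$ having the difference $6p$.

A cell used twice would have both entries congruent to $\pm2$ modulo $p$. The used cells of this kind are $(R_i\mid R_j)$ for $(i,j)=(0,3),(0,1),(3,1),(3,9),(6,3),(6,9)$, and these are distinct. The pure classes are the vertices of $K_{p^2}$ and of a copy of $K_p$ on the subgroup of order $p$. Proposition~\ref{prop:matching} covers those that remain, and the unused cells complete the partition.
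\end{proof}

\begin{proposition}\label{prop:2pq}
An $R$-cyclic $\SQS(2pq)$ exists for all primes $7\le p<q$ with $p\equiv q\equiv3\pmod4$.
\end{proposition}

\begin{proof}
Write $\Z_{pq}=\F_p\times\F_q$. We identify $\F_p$ with $P=\F_p\times\{0\}$ and put $Q=\{0\}\times\F_q$. The pure classes are the vertices of $K_{pq}$ and of copies of $K_p$ and $K_q$ on $P$ and $Q$. By Proposition~\ref{prop:matching}, it suffices to partition into tiles a union of cells together with one class of the form $[0,d,3d]$ in each of $P$ and $Q$.

Take $(a,b)=(3,1)$ if $q\equiv2,4\pmod p$, and $(a,b)=(1,3)$ otherwise. In $\F_p$ put $r=-2/q$, $s=r+a$ and $c=b-a$. The elements $qs$, $q(r+s)$, $c+qs$ equal $3q-2,\,3q-4,\,3q-4$ in the first case and $q-2,\,q-4,\,q$ in the second. Hence
$$
r,s\ne0,\qquad r\ne\pm s,\qquad c+qs\ne0.
$$
Let $k$ be the odd integer with $0<k<2p$ and $c+ks=0$. Then $k\ne p,q$, and so $k\not\equiv0,p\pmod q$. Therefore the elements
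$$
R=(r,1),\qquad S=(s,1),\qquad W=(s,k/p),\qquad Z=(0,-k)
$$
are nonzero and distinct up to sign. Note that $c+kS=pW=-Z$. Let $Z'$ be one of $\frac57Z$, $\frac75Z$, $-\frac37Z$, $-\frac73Z$, to be chosen below. These four elements of $Q$ are distinct and different from $\pm Z$, since $q\ge11$. We use four chains.
\begin{enumerate}[label=$C_{\arabic*}$:]
\item The chain of Lemma~\ref{lem:long} with axis $R$. Its ends are $\cl{R,S}$ and $\cl{R,S+c}$.
\item The cells $(S\mid c+jS)$ for $j=1,3,\ldots,k$, with ends $\cl{S,S+c}$ and $\cl{S,Z}$. They are defined and distinct by the argument of Lemma~\ref{lem:long}, since $c\ne0$, $c+qs\ne0$ and $k<2q-1$.
\item The cells $(W\mid Z'+jW)$ for $j=0,2,\ldots,p-1$, with ends $\cl{W,Z'}$ and $\cl{W,W+Z-Z'}$. They are defined and distinct because the first coordinates $js$ are distinct up to sign and $Z'\ne0,Z$.
\item The shortest chain with axis $Z$ from $W+Z-Z'$ to $S$. It exists because both elements have first coordinate $s\ne0$. Its ends are $\cl{Z,W+Z-Z'}$ and $\cl{S,-Z}$.
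\end{enumerate}

We claim that $Z'$ can be chosen so that the only shared cell is $(S\mid Z)$, the last cell of both $C_2$ and $C_4$. The cell $(R\mid S)$ is not in $C_2$, since second coordinates would force $j=1$, whereas $S+c=R+b$. The cell $(R\mid Z)$ is not in $C_4$, since $r\ne\pm s$. The cell $(W\mid Z)$ is not in $C_3$, since $Z'\ne\pm Z$. For $X\in\{R,S\}$, the first coordinate of an equation $Z'+jW=\pm X$ determines both $j$ and the sign, and hence determines $Z'$. So at most two choices of $Z'$ place $(W\mid R)$ or $(W\mid S)$ in $C_3$. We choose another.

The tile~\eqref{t:tri} on $R,S,S+c$ covers $[0,1,3]$ in $P$, both ends of $C_1$, and the first end of $C_2$. The tile~\eqref{t:quad} on $Z,Z',W,W+Z-Z'$ covers $\cl{Z,Z'}$, both ends of $C_3$, and the first end of $C_4$. Thus the tiles for $C_1$ and $C_2$ cover exactly the class $\cl{S,-Z}$ of the shared cell, and those for $C_3$ and $C_4$ cover exactly $\cl{S,Z}$.

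Finally, apply Lemma~\ref{lem:short} in $Q$ to a multiple $(x,y,z)$ of $(-1,-5,7)$ or $(-5,3,7)$ with $\cl{y,z}=\cl{Z,-Z'}$. Its hypotheses hold because $q\ge11$. This completes the cell $(Z\mid Z')$ and covers a class $[0,d,3d]$ in $Q$. The cells involved have both entries in $Q$, so they belong to none of the four chains.
\end{proof}

\section{The case \texorpdfstring{$v\equiv4,20\pmod{24}$}{v = 4, 20 (mod 24)}}\label{sec:four}

For the orders $4p$ the construction is explicit and needs no matching theorem.

\begin{proposition}\label{prop:4p}
An $R$-cyclic $\SQS(4p)$ exists for every prime $p\ge7$.
\end{proposition}

\begin{proof}
Identify $\Z_{4p}$ with $\Z_4\times\F_p$, and let $S\subseteq\F_p^\times$ contain one element of each pair $\{t,-t\}$. Begin with the $D$-invariant family of blocks
$$
\{(c,x),(c,y),(c,z),(c+2,(x+y+z)/3)\},\qquad c\in\Z_4,\quad\{x,y,z\}\subseteq\F_p\text{ irregular}.
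$$
They contain only irregular triples, and they cover once each irregular triple with constant first coordinate. An irregular triple $\{(c,x),(c,y),(c+2,w)\}$ is covered once unless $3w-x-y\in\{x,y\}$. So among the classes whose first coordinates have equal parity, there remain only
$$
E(d)=[(0,0),(2,-d),(2,2d)],\qquad d\in S.
$$

Every other irregular triple has a unique pair with difference $(0,t)$ or $(2,t)$, where $t\ne0$. Its class is one of
\begin{align*}
P_t(j)&=[(0,-t/2),(0,t/2),(1,jt)],&&j\in\F_p,\\
Q_t(j)&=[(0,-t/2),(2,t/2),(1+2j,jt)],&&1\le j\le p-1.
\end{align*}
Indeed, the reflection interchanging the pair changes the first coordinate of the third point from $3$ to $1$ in the first case. In the second case it sends $j\in\Z_{2p}$ to $-j$, and $j=0,p$ give isosceles triples. The only coincidences are $P_{-t}(j)=P_t(-j)$ and $Q_{-t}(j)=Q_t(p-j)$. Two classes with consecutive values of $j$ form the tile of a trapezoid. We therefore regard $P_t$ as a cycle and $Q_t$ as a path. It suffices to remove tiles so that only paths with an even number of vertices remain.

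Let $\mu$ be the odd integer with $0<\mu<p$ and $4\mu\equiv\pm1\pmod p$. Then $3\le\mu\le p-2$. For each $d\in S$, take the block $\{(0,0),(2,-d),(2,2d),(1,d/2)\}$, whose tile is
$$
\{E(d),\ P_{3d}(0),\ Q_d(1),\ Q_{2d}(p-\mu)\}.
$$
Every cycle loses the position $0$ and becomes a path on $p-1$ vertices. Let $t\in S$. If $t/2\in S$, then $Q_t$ loses the positions $1$ and $p-\mu$, leaving paths on $p-\mu-2$ and $\mu-1$ vertices. Both numbers are even.

If instead $-t/2\in S$, then $Q_t$ loses the positions $1$ and $\mu$. For each such $t$ we add the block $\{(0,-t/2),(2,t/2),(1,3t/4),(1,5t/4)\}$, whose tile is
$$
\{Q_t(\mu-1),\ Q_t(\mu+1),\ P_{t/2}(-1),\ P_{t/2}(3)\}.
$$
Then $Q_t$ is reduced to paths on $\mu-3$ and $p-\mu-2$ vertices, and $P_{t/2}$ to paths on $2$ and $p-5$ vertices. All these numbers are even, and Lemma~\ref{lem:tiles} applies.
\end{proof}

\section{Auxiliary designs on cyclic groups of odd order}\label{sec:odd}

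Throughout this section $n$ is odd, possibly divisible by $3$, and orbits are taken under the translations of $\Z_n$. Let $\mathcal H$ be a union of full orbits of triples, and let $\Omega$ be the set of these orbits. An \emph{auxiliary design} on $\mathcal H$ is a translation-invariant family of $4$-sets that covers each triple of $\mathcal H$ once and covers no other triple. If $3\mid n$, put $\sigma(\{x,y,z\})=x+y+z\bmod3$. This function is constant on orbits.

\begin{theorem}\label{thm:aux}
Fix $\Delta$, and let $n$ be odd and sufficiently large. Suppose that each pair lies in at most $\Delta$ triples outside $\mathcal H$. Then an auxiliary design on $\mathcal H$ exists if and only if
\begin{enumerate}[label=(D\arabic*)]
\item each pair lies in an even number of triples of $\mathcal H$;
\item $|\Omega|\equiv0\pmod4$;
\item if $3\mid n$, then $\sum_{O\in\Omega}\sigma(O)=0$.
\end{enumerate}
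The design can be chosen to contain no trapezoid.
\end{theorem}

Necessity holds for every odd $n$. Condition (D1) is clear. Every block orbit is full, so it covers four distinct members of $\Omega$, and their $\sigma$-values sum to zero.

For sufficiency, we distribute the orbits among many small $3$-graphs, which can be decomposed without regard to symmetry. The difficulty is to make all of them divisible at once. We do this by removing a few block orbits, after showing that (D1)--(D3) are the only obstructions in a quantitative sense.

Call a $4$-set \emph{admissible} if it is not a trapezoid and its triples lie in four distinct members of $\Omega$. Two distinct translates of a triple can share two points only if the triple is isosceles. Hence every triple of $\mathcal H$ lies in $n-O(1)$ admissible sets. Let $\mathfrak B$ be the set of orbits of admissible sets. Each of its members specifies four elements of $\Omega$, each element of $\Omega$ lies in at most $n$ members, and $|\mathfrak B|=(1+o(1))n^3/24$.

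\subsection{Divisibility}

An integer vector on the triples of a finite set is \emph{divisible} if its sum over the triples through each pair is even, its sum over the triples through each point is a multiple of $3$, and its total sum is a multiple of $4$. A $3$-graph is divisible if its indicator vector is. For a $4$-set $B$, let $\partial B$ be the indicator vector of its triples; it is divisible.

A $\Z_{12}$-valued function on triples is \emph{standard} if it has the form
\begin{equation}\label{eq:standard}
F(T)=6\sum_{e\subset T,\ |e|=2}f(e)+4\sum_{x\in T}g(x)+3c
\end{equation}
with integer-valued $f,g,c$. We extend functions linearly to vectors. A vector is divisible exactly when all standard functions vanish on it. By duality for finite abelian groups, a function vanishing on all divisible vectors is standard.

The \emph{density} of a $3$-graph $G$ on $s$ vertices is $d=|G|/\binom s3$. For a set $A$ of pairs, let $G(A)$ be the set of vertices that form an edge with every pair in $A$. We call $G$ \emph{$(c,h)$-typical} if $|G(A)|=(1\pm|A|c)d^{|A|}s$ whenever $|A|\le h$. We use two known theorems.

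\begin{theorem}[Keevash {\cite[Theorem~1.4]{Keevash}}]\label{thm:keevash}
There are $c_0,\alpha>0$ and positive integers $h,s_0$ with the following property. Every divisible $(c,h)$-typical $3$-graph on $s>s_0$ vertices, with density $d>s^{-\alpha}$ and $c<c_0d^{h^2}$, decomposes into complete $3$-graphs on four vertices.
\end{theorem}

\begin{theorem}[Graver--Jurkat~\cite{GJ}, Wilson~\cite{Wilson}]\label{thm:GJW}
Let $|Z|\ge2t+1$, and let $\xi$ be an integer vector on the $t$-subsets of $Z$. Suppose that, for $0\le i\le t$, its sum over the sets containing any given $i$-set is a multiple of $t+1-i$. Then $\xi$ is an integer combination of the indicator vectors of the families $\binom Bt$, where $B\subseteq Z$ and $|B|=t+1$.
\end{theorem}

\begin{lemma}\label{lem:lattice}
Let $\xi$ be a divisible vector on the triples of a set $I$, and let $Z$ be a $7$-set disjoint from $I$. Then $\xi$ is an integer combination of vectors $\partial B$, where $B\subseteq I\cup Z$ and $B\cap I$ is contained in a triple of the support of $\xi$.
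\end{lemma}

\begin{proof}
Regard $\xi$ as a vector on $I\cup Z$ and reduce it to zero as follows. Among the triples $T$ in the current support, choose one for which $J=T\cap I$ is largest. All triples of the support that contain $J$ have their other points in $Z$. Deleting $J$ from them gives a vector to which Theorem~\ref{thm:GJW} applies with $t=3-|J|$. So we can cancel these triples by subtracting vectors $\partial B$ with $B\cap I=J$. This preserves divisibility, and every other triple affected meets $I$ in a proper subset of $J$. The process therefore terminates, using only sets $B$ of the stated kind.
\end{proof}

\subsection{A stability lemma}

We identify functions $F:\Omega\to\Z_{12}$ with invariant functions on $\mathcal H$. Let $|F|$ be the number of orbits on which $F$ is nonzero. We say that $F$ \emph{violates} an admissible set $B$, or its orbit, if $F(\partial B)\ne0$. Let $\viol(F)$ be the number of members of $\mathfrak B$ that it violates. Call $F$ \emph{trivial} if
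$$
F(T)=6\sum_{e\subset T,\ |e|=2}f(e)+4\theta\sigma(T)+3c,
$$
where $f$ is translation-invariant and the middle term is absent when $3\nmid n$. Trivial functions form a group and violate nothing. Conditions (D1)--(D3) say precisely that every trivial function has sum zero over $\Omega$. Let $w(F)$ be the minimum of $|F-F_0|$ over trivial $F_0$.

The next proof uses local minimality, an idea from the theory of high-dimensional expanders~\cite{KKL,EK}.

\begin{lemma}\label{lem:stability}
There is a constant $\eta>0$ such that, for large $n$, every $F:\Omega\to\Z_{12}$ satisfies $\viol(F)\ge\eta n\,w(F)$.
\end{lemma}

\begin{proof}
We take $\eta$ small and then $n$ large; implied constants do not depend on $\eta$. Since $w(F)\le n^2$, we may assume $\viol(F)\le\eta n^3$. Choose $F':\Omega\to\Z_{12}$ minimizing
$$
\viol(F')+\eta n|F'-F|.
$$
Then $\viol(F')\le\eta n^3$ and $\eta n|F'-F|\le\viol(F)$. It suffices to prove that $F'$ is trivial.

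Call a $4$-set \emph{good} if it is admissible and not violated by $F'$. Call a set of at most three points \emph{sound} if all but a proportion $O(\eta)$ of the $4$-sets containing it are good. The empty set is sound, and by invariance so is every point. We use the following observation.
\begin{quote}
$(*)$ Let $\xi$ be a divisible vector on at most eight points, some fixed and the others independent and uniformly random. Suppose that every set of fixed points contained in a triple of its support is sound. Then $F'(\xi)$ is defined and equals $0$ with probability $1-O(\eta)$.
\end{quote}
To see this, apply Lemma~\ref{lem:lattice} with seven further random points. Only boundedly many sets $B$ occur, and each is good with probability $1-O(\eta)$.

\emph{Every pair $\{x,y\}$ is sound.} Take random points $o,o',o'',a,b$, and put
$$
u(a,b)=-F'(xab)-F'(yab),\qquad d(a,b)=u(o,a)+u(o,b)-u(a,b).
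$$
Thus $-d(a,b)$ is the value of $F'$ on $\sum_{z\in\{x,y\}}(zoa+zob-zab)$. This vector has even sums at all pairs, sums $1,1,4,0,0$ at $x,y,o,a,b$, and total sum $2$. Hence $(*)$ gives $6d(o',o'')=0$ and $d(a,b)=d(o',o'')$ with probability $1-O(\eta)$. We can therefore fix $o$ and $\kappa\in\Z_{12}$ so that $d(a,b)=2\kappa$ for all but $O(\eta n^2)$ pairs $(a,b)$.

Redefine $F'$ on the orbit of $xya$ to be $u(o,a)-\kappa$. We omit the $O(1)$ points $a$ for which this is undefined, or $xya$ is isosceles or outside $\mathcal H$; the remaining orbits are distinct. At most $n$ values change, and only orbits of $4$-sets through $\{x,y\}$ are affected. The new sum on $\{x,y,a,b\}$ is $d(a,b)-2\kappa$, so afterwards only $O(\eta n^2)$ of these orbits are violated. By minimality, only $O(\eta n^2)$ were violated before. Each orbit has at most six members through $\{x,y\}$, so the pair is sound.

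\emph{Every triple $T\in\mathcal H$ is sound.} For random $o$ and $a$, the support of $\partial(T\cup\{o\})-\partial(T\cup\{a\})$ does not contain $T$. By $(*)$, the sum of $F'$ on $T\cup\{a\}$ has the same value for all but $O(\eta n)$ points $a$. Changing $F'$ on the single orbit of $T$ makes this value zero. Minimality again shows that $T$ is sound.

Now apply $(*)$ with all points fixed. For small $\eta$, it shows that $F'$ vanishes on every divisible vector that is supported on $\mathcal H$ and involves at most eight points. For each triple $T\notin\mathcal H$, choose a $4$-set $B_T\supset T$ whose other triples lie in $\mathcal H$, and define $F'(T)$ by $F'(\partial B_T)=0$. For any $4$-set $B$, the vector
$$
\partial B-\sum_{T\subset B,\ T\notin\mathcal H}\partial B_T
$$
is of the kind just described. Hence $F'(\partial B)=0$ for all $B$. In particular, the extension does not depend on the sets $B_T$, so it is invariant. By Theorem~\ref{thm:GJW}, it has the form~\eqref{eq:standard}.

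Reducing modulo $4$ shows that $\sum_{e\subset T}f(e)$ is invariant modulo $2$. As $n$ is odd, we may replace $f$ by the sum of its $n$ translates, which is invariant. Reducing modulo $3$ shows that $g(x+1)-g(x)$ sums to zero on every triple. It is therefore a constant $\theta$ modulo $3$, and $n\theta\equiv0\pmod3$. Thus $F'$ is trivial.
\end{proof}

\subsection{Splitting into typical 3-graphs}

Let $\alpha$ and $h$ be as in Theorem~\ref{thm:keevash}, and put
$$
s=\lfloor n^{1/20}\rfloor,\qquad\lambda=s^\gamma,\qquad\rho=\lambda^{-(h^2+h+1)},\qquad r=\lceil\rho^{-2}\rceil.
$$
Here $0<\gamma<\alpha$ is a constant small enough that $(\lambda r)^3\le s^{1/4}$. Write $[s]=\{1,\ldots,s\}$. A map $\psi:[s]\to\Z_n$ is \emph{generic} if it is injective, sends all $4$-sets to admissible sets, and sends distinct triples into distinct orbits.

\begin{lemma}\label{lem:split}
There are at most $n^2$ generic maps $\psi_i$, and $3$-graphs $G_i$ on $[s]$ with edges coloured in $r$ colours, such that:
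\begin{enumerate}[label=(\roman*)]
\item each orbit in $\Omega$ contains $\psi_i(T)$ for exactly one pair $(i,T)$ with $T\in G_i$;
\item $|G_i(A)|=(1\pm\rho)\lambda^{-|A|}s$ for every $i$ and every set $A$ of at most $h$ pairs;
\item for every $i$, every colour and every triple $T\subset[s]$, some $4$-set containing $T$ has its other three triples in $G_i$ and of that colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactly $6n^{s-2}$ maps send a given triple $T$ into a given orbit of $\Omega$. All but a proportion $O(s^6/n)$ of them are generic. Indeed, there are $O(s^6)$ possible failures, and each restricts the image of some point outside $T$ to $O(1)$ values once the other images are given. For two triples falling into the same orbit, this holds because either they share two points and both become isosceles, or their symmetric difference contains a point outside $T$.

Select each generic map independently a Poisson number of times, with mean $\lambda/\bigl(6n^{s-2}\binom s3\bigr)$. The expected number of selected maps is $o(n^2)$. The number of them that hit a given orbit is Poisson with mean $(1+o(1))\lambda$. So with probability $1-o(1)$ there are at most $n^2$ maps and every orbit is hit. Give each pair $(i,T)$ an independent uniform mark in $[0,1]$ and an independent uniform colour. Put $T$ into $G_i$ if $(i,T)$ has the least mark among the pairs hitting the same orbit. This gives~(i).

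By the Mecke formula for Poisson processes, it remains to add one fixed generic map $\psi$ to the selection and show that its $3$-graph fails (ii) or (iii) with probability $O(n^{-5})$.

The expected number of selected maps sharing at least two orbits with $\psi$ is $O(\lambda s^9/n)=O(n^{-1/2})$. So there are fewer than ten of them with probability $1-O(n^{-5})$. If a map shares more than $\binom{30}3$ orbits with $\psi$, then eleven of its shared triples can be listed so that each has a point in none of the earlier ones. The expected number of such maps is at most $n^2(6s^6/n)^{11}=O(n^{-5})$. Thus, with probability $1-O(n^{-5})$, ignoring all maps that share at least two orbits with $\psi$ changes its $3$-graph in only $O(1)$ edges.

For each triple $T$, consider the number of selected maps that share with $\psi$ only the orbit of $\psi(T)$. These numbers are independent Poisson variables with means $\mu_T=(1+O(s^6/n))\lambda$. Against these maps alone, the triples $T$ win independently, with probabilities
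$$
\frac{1-e^{-\mu_T}}{\mu_T}=\frac{1+O(s^6/n)}{\lambda}.
$$
Chernoff's inequality now gives (ii) with error $\rho/2$. It also gives at least $s/(2(\lambda r)^3)$ suitable $4$-sets in each instance of (iii). The total failure probability is at most $\exp(-s^{1/2})$, and both conclusions survive a change of $O(1)$ edges.
\end{proof}

Fix these $3$-graphs, and use (i) to identify $\Omega$ with their disjoint union. Call $F:\Omega\to\Z_{12}$ \emph{local} if on each $G_i$ it agrees with a standard function on $[s]$. The local functions form a group $\mathcal L$ containing the group $\mathcal L_0$ of trivial functions.

Standard functions vanish on every $\partial B$. So by (iii), a local function is determined by its values on any one colour class. In particular, a nonzero local function has $|F|\ge r$. A function with $|F|\le w$ has at most $w/r$ nonzero values on some colour class, so at most $r(12n^2)^{w/r}$ local functions satisfy $|F|\le w$. Since $r\ge\rho^{-2}$ and $1/\rho$ is a positive power of $s$, we obtain, for every constant $c>0$,
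\begin{equation}\label{eq:sum}
\sum_{F\in\mathcal L/\mathcal L_0,\ F\ne0}e^{-c\rho w(F)}\le\sum_{w\ge r}r(12n^2)^{w/r}e^{-c\rho w}=o(1).
\end{equation}

\subsection{Correcting the divisibility}

The union bound in the next proof is modelled on Karger's sampling argument for cuts~\cite{Karger}. Character sums were used to construct designs by Kuperberg, Lovett and Peled~\cite{KLP}.

\begin{lemma}\label{lem:sample}
There are a constant $c>0$ and a family $\mathcal F\subseteq\mathfrak B$, whose members are pairwise disjoint as subsets of $\Omega$, such that:
\begin{enumerate}[label=(\roman*)]
\item in each $G_i$, the members of $\mathcal F$ contain only $O(\rho s)$ edges through any pair;
\item every $F\in\mathcal L$ violates at least $c\rho w(F)$ members of $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $\lceil\rho n^2\rceil$ independent uniform members of $\mathfrak B$, and keep those that are disjoint from all earlier draws. A given set of at most $s$ orbits is met by $O(\rho s)$ draws in expectation. So (i) holds with probability $1-o(1)$, by Chernoff's inequality.

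Fix $F\in\mathcal L\setminus\mathcal L_0$, and let $\mathcal V\subseteq\mathfrak B$ be the set of members it violates. A draw meets at most $4n$ members of $\mathcal V$, and on average at most $4n|\mathcal V|/|\mathfrak B|$. The sum of these numbers over all draws has mean $O(\rho|\mathcal V|)$. Hence it exceeds $|\mathcal V|/2$ with probability at most $\exp(-c_1|\mathcal V|/n)$, for a constant $c_1>0$.

As long as this sum is at most $|\mathcal V|/2$, the next draw lies in $\mathcal V$ and is kept with probability at least $|\mathcal V|/(2|\mathfrak B|)$. Comparison with a binomial variable shows that at least $c_2\rho|\mathcal V|/n$ members of $\mathcal V$ are kept, except with probability at most $2\exp(-c_2\rho|\mathcal V|/n)$, for a constant $c_2>0$. By Lemma~\ref{lem:stability}, $|\mathcal V|/n\ge\eta w(F)$. Since $\mathcal V$ depends only on the coset $F+\mathcal L_0$, the estimate~\eqref{eq:sum} gives (ii) with probability $1-o(1)$.
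\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Assume (D1)--(D3). Let $\mathcal D$ be a uniformly random subfamily of $\mathcal F$, and let $G_i'$ be what remains of $G_i$ after deleting the orbits covered by $\mathcal D$. All the $G_i'$ are divisible if and only if every local function sums to zero on their union. With $\omega$ a primitive twelfth root of unity, the probability of this event is
$$
\frac1{|\mathcal L|}\sum_{F\in\mathcal L}\omega^{F(\Omega)}\prod_{B\in\mathcal F}\frac{1+\omega^{-F(\partial B)}}2,
$$
where $F(\Omega)=\sum_{O\in\Omega}F(O)$. By (D1)--(D3), each trivial function contributes $1$ to the sum. By Lemma~\ref{lem:sample}(ii), every other function contributes at most $(\cos\frac\pi{12})^{c\rho w(F)}$ in absolute value. By~\eqref{eq:sum}, these contributions total $o(|\mathcal L_0|)$. So the probability is positive, and we fix $\mathcal D$ with all $G_i'$ divisible.

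Lemmas~\ref{lem:split}(ii) and~\ref{lem:sample}(i) give $|G_i'(A)|=(1+O(\rho\lambda^h))\lambda^{-|A|}s$ for $|A|\le h$. Thus $G_i'$ has density $(1+o(1))/\lambda$ and is $(O(\lambda^{-h^2-1}),h)$-typical. Theorem~\ref{thm:keevash} decomposes it into $4$-sets, whose images under $\psi_i$ are admissible. The orbits of all these images, together with $\mathcal D$, cover each element of $\Omega$ exactly once. They form an auxiliary design with no trapezoid.
\end{proof}

\section{Existence of rotational and \texorpdfstring{$R$}{R}-cyclic Steiner quadruple systems}\label{sec:existence}

\subsection{Rotational systems}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\mathcal S$ be a cyclic $\STS(n)$, and let $\mathcal H$ consist of all other triples. The required extensions of $\mathcal S$ correspond to auxiliary designs on $\mathcal H$. The only orbit of triples that is not full is that of $\{0,n/3,2n/3\}$, when $3\mid n$. It belongs to $\mathcal S$, since then $n\nmid n(n-1)/6$. So Theorem~\ref{thm:aux} applies with $\Delta=1$.

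Each pair lies in $n-3$ triples of $\mathcal H$, and $|\Omega|=(n-1)(n-3)/6$ is a multiple of $4$. Hence (D1) and (D2) hold. If $3\mid n$, then negation permutes the orbits of triples and changes the sign of $\sigma$, so $\sigma$ sums to zero over all orbits. Thus (D3) holds exactly when $\sigma$ sums to zero over the base blocks of $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
Only sufficiency needs proof. Put $n=v-1$, and take a cyclic $\STS(n)$ from Lemma~\ref{lem:peltesohn}. If $3\nmid n$, then Theorem~\ref{thm:ext} applies at once.

Let $3\mid n$, and let $k$ be the number of base blocks with $\sigma\ne0$. There are $n/3$ orbits of pairs whose difference is not divisible by $3$. A full block orbit covers two of them if $\sigma\ne0$, and none or three if $\sigma=0$. The short block orbit has $\sigma=0$; it covers one of them if $9\nmid n$ and none otherwise. So $k=1$ would give $n/3\equiv0\pmod3$ when $9\nmid n$, and $n/3\equiv2\pmod3$ when $9\mid n$. Both are impossible, so $k\ne1$.

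Replacing a base block by its negative gives another cyclic $\STS(n)$ and changes the sign of $\sigma$ on that block. Since $k\ne1$, the $k$ signs can be chosen with sum zero modulo $3$. Theorem~\ref{thm:ext} now applies.
\end{proof}

\subsection{\texorpdfstring{$R$}{R}-cyclic systems}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Necessity is contained in Lemma~\ref{lem:tiles}, and the orders $2$ and $4$ are trivial.

If $v\equiv4,20\pmod{24}$, then $v=4m$ with $m$ coprime to $6$. An $R$-cyclic $\SQS(4p)$ exists for each prime $p\mid m$: for $p\ge7$ use Proposition~\ref{prop:4p}, and for $p=5$ use Jain's $S$-cyclic $\SQS(20)$~\cite{Jain}. Now apply Lemma~\ref{lem:product} repeatedly with $g=4$.

If $v\equiv2,10\pmod{24}$, then $v=2m$ with $m\equiv1\pmod4$ and $3\nmid m$. So $m$ is a product of primes congruent to $1$ modulo $4$ and of numbers $pq$ with $p,q\ge7$ prime and $p\equiv q\equiv3\pmod4$. Lemma~\ref{lem:2p} and Propositions~\ref{prop:2pp} and~\ref{prop:2pq} treat these factors. Apply Lemma~\ref{lem:product} with $g=2$.
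\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
A strictly cyclic system has $(v-1)(v-2)/24$ base blocks, which forces $v\equiv2,10\pmod{24}$. For these orders take an $R$-cyclic system. A block in a short orbit would be fixed by the translation $v/2$. It would then be a kite $\{x,x+v/2,x+a,x-a\}$ with $2a=v/2$, which is impossible since $v/2$ is odd.
\end{proof}

\subsection{Optical orthogonal codes}

\begin{proof}[Proof of Theorem~\ref{thm:ooc}]
For odd $n$, a $4$-set meets each of its other translates in at most one point exactly when it is not a trapezoid and contains no isosceles triple. Such a set covers four distinct orbits of triples, and the condition on distinct members says that no orbit is covered twice. The number of orbits of non-isosceles triples is $(n-1)(n-5)/6$ if $3\nmid n$, and $(n-3)^2/6$ if $3\mid n$. In both cases the size of a code is at most $\lfloor(n-3)^2/24\rfloor$.

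Negation permutes these orbits in pairs. Let $\mathcal H$ be their union, with one such pair removed if this is needed for (D2). Then $\mathcal H=-\mathcal H$, which gives (D3). The reflection interchanging two points acts without fixed points on the triples of $\mathcal H$ through them, which gives (D1). Theorem~\ref{thm:aux} applies with $\Delta=5$, and the base blocks of the resulting design attain the bound.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:R} shows that the restriction on prime divisors in Theorem~\ref{thm:LF} disappears once negation is allowed to interchange block orbits. Very little asymmetry is needed. In the systems of orders $2p^2$ and $2pq$ constructed in Section~\ref{sec:two}, negation moves only four and six translation orbits of blocks, respectively.

Our results on rotational systems are asymptotic. We have not estimated $v_0$, which depends on the constants in Theorem~\ref{thm:keevash}. In particular, we do not settle the orders $56$, $70$, $82$, $86$ and $98$ left open in~\cite{JZ,KKW}, and the complete list of exceptions remains unknown. The condition of Theorem~\ref{thm:ext} is necessary for every $n$, so it can be used to discard derived systems in a search at the orders $70$ and $82$.

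It is also natural to ask which finite abelian groups $K$ carry a Steiner quadruple system invariant under all maps $x\mapsto\pm x+c$. When $K$ has several involutions, the block through an isosceles triple is no longer forced, and Lemma~\ref{lem:tiles} does not apply as it stands.

\end{document}
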